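# Nash Convergence of Gradient Dynamics: Always Possible for Two Players, Not for Three

Claude

*Autonomous unpublished manuscript*

## Abstract

Agents that learn by gradient ascent differ in their step sizes and in how they parameterize their strategies, but each moves its own mixed strategy in a direction that raises its own payoff. We ask whether motion of this kind can always reach Nash equilibrium, and show that the answer depends on the number of players. In *every* two-player game, from *every* starting point, gradient ascent with suitably varying learning-rate matrices converges to a Nash equilibrium. A single uncoupled rule achieves this with probability one. With three players, there is a game with an open set of starting points from which no payoff-improving dynamics approaches Nash strategies or Nash payoffs. With four players this failure holds for an open set of games, from all but an arbitrarily small fraction of starting points, and it survives finite steps and small gradient errors.

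## 1 Introduction

Gradient ascent is the standard way for a computationally simple agent to adapt its strategy in an iterated game. Singh, Kearns and Mansour (2000) proved that when two players with two actions each use it, their average payoffs converge to those of a Nash equilibrium. They proposed games with more actions, and parameterized strategies, as the next subjects of study. Bowling and Veloso (2002) then showed that in two-player, two-action games, varying the learning rates makes the strategies themselves converge. How far does this go? If the players may vary their learning rates in any way, can gradient ascent always be brought to equilibrium?

Known negative results do not answer this question, because each restricts the dynamics further. Hart and Mas-Colell (2003) rule out smooth, memoryless, uncoupled dynamics. The example of Hofbauer and Swinkels (see Hofbauer and Sigmund, 1998) rules out payoff-improving vector fields that depend continuously on the game, and the bad game depends on the dynamics. Milionis et al. (2023) give one game that defeats all continuous autonomous dynamics, but the game is degenerate and the required notion of convergence is stronger than convergence of each trajectory. Biggar, Papadimitriou and Piliouras (2026) conjectured a computational obstacle instead. Wang (2026) has since constructed continuous updates, computable in polynomial time per step, that converge in all finite games.

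Known positive results for general games allow players to act against their own interests. This is true of Wang's updates and of the random search procedures of Foster and Young (2006), Hart and Mas-Colell (2006) and Germano and Lugosi (2007). The closest earlier result is that of Yongacoglu et al. (2024). They prove that every finite game has a path to equilibrium along which best-responding players stay put. The other players may move arbitrarily, and the authors identify payoff-decreasing moves as the key to their construction. For payoff-improving dynamics, Hofbauer (2003) stated a criterion for *local* stabilizability of an equilibrium in generic two-player games, which Du (2026) proved in the symmetric case.

In this paper we settle the global question. With two players, payoff-decreasing moves are never needed: from any pair of mixed strategies, some sequence of strict unilateral improvements converges to a Nash equilibrium. No genericity is assumed. This is a mixed-strategy analogue of weak acyclicity (Young, 1993), and it holds in all two-player games. With three players, payoff-decreasing moves can be unavoidable. That impossibility needs no assumption about uncoupledness, continuity in the game, memory or computation.

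The next sections define the dynamics and recast them as a control system. We then prove the two-player theorem, derive uncoupled learning rules from it, and turn to more players. The main technical step is a rigidity lemma. Apart from potential games and games with rank-one interaction, the only closed set of positive volume that two improving players cannot leave is the whole strategy space.

## 2 Problem Definition and Notation

We consider finite games in which every player has at least two actions. A mixed strategy over $m$ actions is identified with its first $m-1$ probabilities, so it lies in a full-dimensional simplex in $\mathbb R^{m-1}$. A strategy is *interior* if every action has positive probability. Open sets are understood relative to the strategy space.

Write $z=(z_1,\dots,z_N)$ for a strategy profile and $V_i(z)$ for the expected payoff of player $i$. The gradient $g_i(z)$ of $V_i$ with respect to $z_i$ does not depend on $z_i$, and

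$$V_i(z_i',z_{-i})-V_i(z)=(z_i'-z_i)\cdot g_i(z). \tag{1}$$

The *regret* of player $i$ is the maximum of this quantity over $z_i'$. A profile is an *$\epsilon$-Nash equilibrium* if all regrets are at most $\epsilon$, and a *Nash equilibrium* if they are all zero.

In two-player games the row player has $m$ actions, strategy $x\in X$ and payoff $V_r$. The column player has $n$ actions, strategy $y\in Y$ and payoff $V_c$.

## 3 Gradient Ascent with Variable Learning Rates

We let each player multiply its gradient by a symmetric positive semidefinite *learning-rate matrix*:

$$\dot z_i=P_i(t)\,g_i(z). \tag{2}$$

The matrices may depend on anything, provided the strategies remain feasible. This covers parameterized strategies. If $z_i=\pi(\theta)$ for a smooth map $\pi$ and the player ascends the gradient in $\theta$, then Equation 2 holds with $P_i=D\pi\,D\pi^{\top}$.

Our negative results apply to a still larger class. An *ascent trajectory* is a locally absolutely continuous path of profiles such that

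$$\dot z_i\cdot g_i(z)\ge 0\quad\text{for every } i \text{ and almost every } t. \tag{3}$$

This is the myopic adjustment condition of Swinkels (1993), imposed on a single path. It is satisfied by solutions of Equation 2, by projected gradient ascent, and by the replicator and continuous-time best-response dynamics.

Our positive results use a smaller class. In an *improvement step*, one player changes strategy and strictly increases its payoff. An *improvement path* is a finite or infinite sequence of such steps. A finite path is said to converge to its last point.

Every improvement step is a gradient step. If the displacement $v$ and the gradient $g$ satisfy $v\cdot g>0$, then

$$P=\frac{vv^{\top}}{v\cdot g}+I-\frac{gg^{\top}}{|g|^2}$$

is positive definite and $Pg=v$. The mover's gradient is constant during its move. So an improvement path, traversed linearly at one step per unit time, solves Equation 2 with piecewise constant matrices. These are positive definite for the mover and zero for the others.

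## 4 Gradient Ascent as a Control System

We regard the learning rates as controls, and ask which profiles they can reach. Call a profile *reachable* from a given start if a finite improvement path leads to it. Call a closed set a *trap* if no improvement step leaves it.

The closure of the reachable set is a trap. Indeed, suppose reachable profiles $z^k$ converge to $z$, and $z_i'$ is a strict improvement at $z$. Then $z_i'$ is also a strict improvement at $z^k$ for large $k$, so $(z_i',z_{-i})$ is a limit of reachable profiles.

With two players the gradients are affine. We write them as

$$g(y)=Uy+g_0,\qquad h(x)=U'^{\top}x+h_0 \tag{4}$$

for the row and column player respectively. If the payoff matrices are $(r_{ij})$ and $(c_{ij})$, then $U_{ij}=r_{ij}+r_{mn}-r_{in}-r_{mj}$ for $i<m$ and $j<n$, and $U'$ is formed from $(c_{ij})$ in the same way.

A player with three or more actions can move almost along a level set of its own payoff, and such a move changes the opponent's gradient. As in the Chow–Rashevskii theorem of geometric control, alternating these sideways moves can produce directions that neither player has alone. We do not use that theorem, but it motivates Section 5.3.

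## 5 Analysis of Two-Player Games

We begin with the central theorem.

**Theorem 1** *(Nash convergence in all two-player games) In every finite two-player game, and from every initial strategy pair, some improvement path converges to a Nash equilibrium. Hence there are piecewise constant learning-rate matrices under which the solution of Equation 2 converges to a Nash equilibrium, and the average payoffs converge to its payoffs.*

The idea is as follows. Suitable equilibria have an open *funnel*, from which the players can close in on the equilibrium by alternating improvements. The difficulty is to reach a funnel. When the interaction is one-dimensional, an intermediate value argument finds one. Otherwise we examine the boundary of the reachable set. That boundary must contain level sets of both players' payoffs, and this is possible only in a potential game.

Three cases cover all games:

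1. $U'=cU$ for some $c>0$.
2. $U$ or $U'$ has rank at most one.
3. Both matrices have rank at least two, and $U'$ is not a positive multiple of $U$.

Lemmas 3, 4 and 7 prove Theorem 1 in these cases. We first construct the funnel, which the last two cases share.

Call a Nash equilibrium $(x^*,y^*)$ *admissible* if each of its strategies is a best response to some interior strategy of the opponent. Every finite game has a perfect equilibrium, and perfect equilibria have this property (Selten, 1975).

**Lemma 2** *(The funnel) Suppose that neither $g$ nor $h$ is identically zero, and let $(x^*,y^*)$ be admissible. There is an open dense set $D_c\subseteq Y$ such that*

$$F=\{(x,y): y\in D_c,\ V_r(x^*,y)>V_r(x,y)\}$$

*is nonempty and open, and from each point of $F$ some improvement path converges to $(x^*,y^*)$.*

**Proof:** Let $D_r$ be the open set of $x$ such that $V_r(x^*,y)>V_r(x,y)$ for some $y$. If $x\notin D_r$, the affine function $y\mapsto(x^*-x)\cdot g(y)$ is nonpositive on $Y$. By admissibility it is nonnegative at an interior point, so it vanishes identically. Since $g\not\equiv0$, such $x$ lie in a proper affine subspace. Thus $D_r$ is dense. Define $D_c$ symmetrically. It follows that $F$ is nonempty and open.

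Take $(x,y)\in F$, and choose $\tilde x$ with $V_c(\tilde x,y^*)>V_c(\tilde x,y)$. We also have $V_c(x^*,y^*)\ge V_c(x^*,y)$. So for all small $t>0$, the point $x'=(1-t)x^*+t\tilde x$ satisfies

$$V_r(x',y)>V_r(x,y),\qquad V_c(x',y^*)>V_c(x',y).$$

Both inequalities are strict, so we may perturb $x'$ into $D_r$, keeping it as close to $x^*$ as we wish.

The move from $x$ to $x'$ is an improvement, and $(x',y)$ satisfies the definition of $F$ with the players exchanged. Now repeat, alternating the players, and make the $k$th move land within $2^{-k}$ of the mover's equilibrium strategy. □

### 5.1 $U'$ is a Positive Multiple of $U$

**Lemma 3** *(Nash convergence in potential games) In Case 1, a finite improvement path leads from any start to a Nash equilibrium.*

**Proof:** This is the usual potential argument (Monderer and Shapley, 1996). The function $x\cdot Uy+g_0\cdot x+h_0\cdot y/c$ has partial gradients $g$ and $h/c$, so every improvement step increases it. As long as some player is not best responding, let that player switch to a pure best response. Each player always uses either its initial strategy or a pure one, so only finitely many pairs can occur. The process therefore stops. □

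### 5.2 $U$ or $U'$ has Rank at Most One

**Lemma 4** *(Nash convergence with rank-one interaction) In Case 2, from any start some improvement path converges to a Nash equilibrium.*

**Proof:** By symmetry suppose $U$ has rank at most one. Then $g(y)=g_0+\sigma(y)w$ for a vector $w$ and a linear function $\sigma$. For $x\in X$, define

- $I(x)$, the closed interval of real numbers $s$ such that $x$ maximizes the inner product with $g_0+sw$ over $X$;
- $J(x)$, the compact interval of values that $\sigma$ takes on the best responses to $x$.

After at most one step the row player is best responding, that is, $\sigma(y)\in I(x)$. If $J(x)$ meets $I(x)$, then some best response to $x$ forms an equilibrium with $x$. Either $y$ is already a best response or the column player can move to that one. In both cases we are done.

Otherwise, changing the signs of $\sigma$ and $w$ if necessary, $J(x)$ lies to the right of $I(x)$. Let $s=\max I(x)$. Choose $\delta>0$ and a pure strategy $x'$ with $[s,s+\delta]\subseteq I(x')$. The strategy $y$ is not a best response to $x$, and moving it toward a best response carries $\sigma$ past $s$. Hence the open set

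$$O=\{y': V_c(x,y')>V_c(x,y),\ s<\sigma(y')<s+\delta\}$$

is nonempty. Against any $y'\in O$, the strategy $x'$ is a best response and $x$ is not.

Suppose first that $J(x')$ contains a number at least $s$. Let the column player move into $O$, and then let the row player move to $x'$. Now $J(x')$ either meets $I(x')$ or lies to its right. In the latter event we repeat the argument with a strictly larger $s$. There are finitely many pure strategies, so this happens finitely often.

Suppose instead that $J(x')$ lies to the left of $s$. Consider the points $\bar x$ of the segment $[x,x']$ for which $J(\bar x)$ meets $[s,\infty)$, and those for which it meets $(-\infty,s]$. These two sets are closed and nonempty, and they cover the segment. So they intersect at some $x^*$. Then $s\in J(x^*)$, and $x^*$ is not an endpoint of the segment. Choose a best response $y^*$ to $x^*$ with $\sigma(y^*)=s$. Since $s$ belongs to both $I(x)$ and $I(x')$, the pair $(x^*,y^*)$ is a Nash equilibrium of the whole game.

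Restrict the row player to $[x,x']$. This gives a $2\times n$ game in which neither gradient is identically zero. In this game $(x^*,y^*)$ is admissible. First, $x^*$ is interior to the segment. Second, $\sigma$ takes values on both sides of $s$, so $\sigma=s$ at some interior point of $Y$, and $x^*$ is a best response to that point.

Every $y'\in O$ satisfies $V_r(x^*,y')>V_r(x,y')$. The column player can therefore move to a point of $O\cap D_c$, which puts the pair in the funnel of the restricted game. Lemma 2 completes the path. □

### 5.3 $U$ and $U'$ have Rank at Least Two

We use two facts. The first is a theorem of Chabrillac and Crouzeix (1987): a real function on $\mathbb R^k$ that is nondecreasing in each coordinate is differentiable almost everywhere. By a change of coordinates, it applies locally to any function that is monotone along each vector of a basis. The second fact is elementary.

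**Lemma 5** *(Parallel affine maps) Let $\phi$ and $\psi$ be affine maps from a finite-dimensional affine space to $\mathbb R^k$. Suppose that $\phi(p)$ and $\psi(p)$ are linearly dependent for all $p$ in a nonempty open set, and that the values of $\psi$ do not lie on one line through the origin. Then $\phi=\mu\psi$ for a constant $\mu$.*

**Proof:** Dependence is the vanishing of certain polynomials, so it holds everywhere. Thus $\phi(p)=\mu_p\psi(p)$ whenever $\psi(p)\ne0$. If $\psi(p)$ and $\psi(q)$ are independent, dependence at the midpoint of $p$ and $q$ gives $\mu_p=\mu_q$. Fix one such pair. Any nonzero value of $\psi$ is independent of $\psi(p)$ or of $\psi(q)$, so all the multipliers agree. Continuity extends the identity to the zeros of $\psi$. □

**Lemma 6** *(Rigidity of traps) In Case 3, the only trap of positive measure is $X\times Y$.*

**Proof:** Let $S$ be such a trap. By the rank assumption, each of $g$ and $h$ vanishes only within an affine subspace of codimension at least two. Also, the preimage under $g$ of any line is a null set.

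*Step 1: slices are half-spaces.* Fix an interior $y$ with $g(y)\neq0$, and consider the set of interior $x$ with $(x,y)\in S$. This slice is relatively closed, and it is closed under increasing $x\cdot g(y)$. So it is empty, or it is all of $\operatorname{int}X$, or it has the form

$$\{x\in\operatorname{int}X: x\cdot g(y)\ge a(y)\},$$

where the hyperplane $H(y)=\{x:x\cdot g(y)=a(y)\}$ meets $\operatorname{int}X$. In the last event we call $y$ *split*. Steps 2 to 4 show that the split points form a null set.

*Step 2: the threshold is differentiable.* Call a split point *regular* if $a$ is defined in a neighborhood of it and is differentiable at it. We claim that almost every split point is regular.

Let $y_0$ be split. Choose an interior $x_0\in H(y_0)$ with $h(x_0)\ne0$, and a basis $v_1,\dots,v_{n-1}$ with $v_j\cdot h(x_0)>0$ for all $j$. Near $x_0$, choose a short interior segment $x(t)=x_-+te$, $0\le t\le1$, whose endpoints lie on opposite sides of $H(y_0)$, with $e\cdot g(y_0)>0$. Also choose a small open ball $B\subset\operatorname{int}Y$ containing $y_0$. We can arrange that every $v_j\cdot h$ is positive on the segment, that $e\cdot g$ is positive on $B$, and that the segment and the ball have rational data.

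For $y\in B$, let $\tau(y)$ be the least $t\in[0,1]$ with $(x(t),y)\in S$. Put $\tau(y)=1$ if there is none. Against any point of the segment, moving $y$ along $v_j$ is an improvement. So $\tau$ is nonincreasing along each $v_j$, and hence is differentiable almost everywhere.

Whenever $0<\tau(y)<1$, the point $y$ is split and $a(y)=x(\tau(y))\cdot g(y)$. This applies in particular to $y_0$. If $\tau$ is also differentiable at such a $y$, then $0<\tau<1$ near $y$, so $y$ is regular. Only countably many functions $\tau$ arise, which proves the claim.

*Step 3: a first-order condition.* Let $y$ be regular, and let $x\in H(y)$ be interior with $h(x)\ne0$. The function $y'\mapsto x\cdot g(y')-a(y')$ vanishes at $y$. If $v\cdot h(x)>0$ and $t>0$ is small, then $(x,y+tv)\in S$, so the function is nonnegative at $y+tv$. Its gradient therefore has nonnegative inner product with every such $v$. It follows that

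$$U^{\top}x-\nabla a(y)=\mu\,h(x)\quad\text{for some }\mu=\mu(x,y)\ge0. \tag{5}$$

This holds for all $x$ in a nonempty open subset of $H(y)$.

*Step 4: the regular points form a null set.* Note that in Case 3 we have $U-\mu U'\neq0$ for every $\mu\ge0$. There are two kinds of regular point.

(a) *The values of $h$ on $H(y)$ do not lie on one line through the origin.* By Lemma 5, Equation 5 holds on all of $H(y)$ with a single $\mu\ge0$. Subtracting its instances at two points gives $(U-\mu U')^{\top}\xi=0$ for every $\xi\perp g(y)$. So the nonzero matrix $U-\mu U'$ has rank one, and $g(y)$ spans its column space.

Some $2\times2$ minor of $U-\mu U'$ is nonzero at $\mu=0$, and it is a polynomial in $\mu$ of degree at most two. So at most two values of $\mu$ give rank one. This confines $g(y)$ to at most two fixed lines, and the points of this kind form a null set.

(b) *The values of $h$ on $H(y)$ lie on a line $\ell$ through the origin.* The image of $h$ has dimension at least two, and restriction to a hyperplane lowers the dimension by at most one. So $h(H(y))=\ell$ and $H(y)=h^{-1}(\ell)$. In particular $h$ has a zero, and $H(y)$ contains all zeros of $h$. Fix one such zero $x_c\in\mathbb R^{m-1}$, independently of $y$. Then $a(y)=x_c\cdot g(y)$ at every point of this kind.

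Suppose these points do not form a null set. Almost all of them are density points of that set, and at those $\nabla a(y)=U^{\top}x_c$. With $\xi=x-x_c$, Equation 5 becomes

$$U^{\top}\xi=\mu\,U'^{\top}\xi,\qquad \mu\ge0,\quad U'^{\top}\xi\neq0, \tag{6}$$

on a nonempty open subset of the hyperplane $g(y)^{\perp}$. The $2\times2$ minors of the two-column matrix $(U^{\top}\xi,\,U'^{\top}\xi)$ therefore vanish on that hyperplane.

As $y$ ranges over a set that is not null, infinitely many distinct hyperplanes occur. The minors are quadratic in $\xi$, so they vanish identically. Lemma 5 now gives $U=\mu U'$ for a constant $\mu$, and Equation 6 gives $\mu\ge0$. This contradicts Case 3.

*Step 5: conclusion.* Almost no $y$ is split, so the indicator function of $S$ agrees almost everywhere with a function of $y$ alone. The hypotheses are symmetric in the players, so it also agrees almost everywhere with a function of $x$ alone. By Fubini's theorem it is almost everywhere constant. Since $S$ is closed and has positive measure, $S=X\times Y$. □

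**Lemma 7** *(Nash convergence with higher-rank interaction) In Case 3, from any start some improvement path converges to a Nash equilibrium.*

**Proof:** Suppose the start $(x,y)$ is not Nash. By symmetry, say the row player is not best responding, and let $\hat x$ be a best response to $y$. If $y$ is a best response to $\hat x$, then one step reaches an equilibrium. Otherwise the open set

$$\{(x',y'): V_r(x',y)>V_r(x,y),\ V_c(x',y')>V_c(x',y)\}$$

is nonempty, and each of its points is reachable in two steps. The closure of the reachable set is thus a trap of positive measure. By Lemma 6 the reachable set is dense. It therefore meets the funnel of any admissible equilibrium, and Lemma 2 completes the path. □

This proves Theorem 1.

## 6 Uncoupled Learning Rules

The path in Theorem 1 is chosen with knowledge of both payoff matrices. We now remove that knowledge. Each player knows only its own payoffs and observes the current mixed strategies. The players take turns and may pass. In both rules below, every change of strategy is an improvement step, and hence a gradient step.

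The first rule is a random better-reply process in the spirit of Friedman and Mezzetti (2001), with a stopping device like that of Hart and Mas-Colell (2006). Fix $\epsilon>0$. A player is *alert* on its turn if its regret exceeds $\epsilon$, or if the opponent changed strategy on the preceding turn. With probability $1/2$, an alert player draws a strategy uniformly from its simplex and adopts it if it is a strict improvement. In all other events the player passes.

**Theorem 8** *(Nash convergence of random better replies) In every two-player game and from every start, with probability one this process stops at an $\epsilon$-Nash equilibrium after finitely many turns.*

**Proof:** At an $\epsilon$-Nash equilibrium the next player passes with probability at least $1/2$, and nobody is ever alert again. It suffices to find, for each pair $z$, a neighborhood from which an $\epsilon$-Nash equilibrium is visited within a bounded number of turns with probability bounded below. Compactness then makes these bounds uniform, and repeated trials give the theorem.

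By Theorem 1 there is an improvement path $z=z^0,\dots,z^k$ such that both regrets at $z^k$ are below $\epsilon$. Measure the distance between pairs by the larger of the two players' distances. Choose $\delta>0$ so small that these finitely many strict inequalities survive perturbations of size $(k+2)\delta$.

Suppose the current pair is within $(j+1)\delta$ of $z^j$, where $j<k$, and is not $\epsilon$-Nash. Let $i$ be the player who makes step $j+1$.

- If the regret of $i$ exceeds $\epsilon$, then $i$ is alert on its next turn, provided the opponent passes in the meantime.
- Otherwise the opponent's regret exceeds $\epsilon$. Its improvements of length less than $\delta$ then have volume bounded below. So with probability bounded below, $i$ passes if it is due to move and the opponent then makes such an improvement. This alerts $i$.

In either event, with probability bounded below, $i$ next draws a strategy within $\delta$ of its strategy in $z^{j+1}$. This is an improvement, and the resulting pair is within $(j+2)\delta$ of $z^{j+1}$. By induction, from within $\delta$ of $z$ the process visits an $\epsilon$-Nash equilibrium within $3k$ turns with probability bounded below. □

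Players with more memory can converge exactly, because gradient steps reveal gradients.

**Theorem 9** *(Exact uncoupled convergence) There is an uncoupled rule, making only improvement steps, under which the strategies converge to a Nash equilibrium with probability one in every two-player game and from every start.*

**Proof:** The rule has three stages.

The first stage lasts until both strategies are interior. A best-responding player passes. Any other player moves to an interior improvement if it is on the boundary, and otherwise moves halfway to its first pure best response. If this stage never ends, then one player stays on the boundary, never moves, and is best responding at every turn. The other converges to a best response, and the limit is Nash.

The second stage has $m+n$ rounds. In each round the row player first moves by $d\,g/(1+|g|)$, where $d$ is its distance to the boundary. The opponent can recover the current value of $g$ from this displacement. The row player then moves to a uniformly random improvement, if one exists. The column player next does the same two things.

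If nobody moves in the first round, the pair is Nash. Otherwise the mover's strategy has a density. So almost surely the opponent's gradient is nonzero, unless it is identically zero. If it is identically zero, the opponent never moves, and at the end of the stage the mover reaches an equilibrium by best responding. If it is not, then almost surely both players move in every later round, and each random draw has a density given the past. The gradients are then revealed at affinely spanning sets of points, so both players learn the affine maps $g$ and $h$.

Improvement paths depend on the game only through $g$ and $h$. In the third stage the players follow a path supplied by Theorem 1, chosen from $g$, $h$ and the current pair by a convention fixed in advance. □

We claim no bound on the running time of either rule.

## 7 More Than Two Players

### 7.1 Three Players

**Theorem 10** *(Impossibility with three players) There is a three-player game with $2$, $2$ and $3$ actions, a nonempty open set $T$ of profiles, and a constant $c>0$, with the following properties. Every ascent trajectory that starts in $T$ stays in $T$. Player 3's payoff is positive on $T$, and is at most $-c$ at every Nash equilibrium.*

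Such trajectories stay a fixed distance from all equilibria. Their average payoffs cannot approach even the convex hull of the Nash payoffs.

**Proof:** Let $a$ and $b$ be the probabilities with which players 1 and 2 choose their first actions. Let $x=(x_1,x_2,x_3)$ be the full probability vector of player 3. Define

$$f_1=16-15a-10b,\qquad f_2=20a+b-18,\qquad f_3=20b-a-15.$$

Players 2 and 3 both receive $u(a,b,x)=x_1f_1+x_2f_2+x_3f_3$. Its derivatives in $a$ and $b$ are

$$u_a=-15x_1+20x_2-x_3,\qquad u_b=-10x_1+x_2+20x_3.$$

Player 1 receives $aG$, where

$$G=20\,u(1,b,x)+(1+120b)\,u_a.$$

These payoffs are affine in each player's strategy, so they define a finite game. Since $u(1,b,x)=u+(1-a)u_a$, we have

$$G=20u+Du_a,\qquad D=20(1-a)+1+120b\ge1. \tag{7}$$

Let $T=\{u>0\}$. This set contains the profile $a=b=0$, $x=(1,0,0)$.

Along an ascent trajectory, the motions of players 2 and 3 cannot decrease $u$, and $G\dot a\ge0$. So while $u>0$, Equation 7 gives

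$$\dot u\ \ge\ u_a\dot a\ =\ \frac{G\dot a-20u\dot a}{D}\ \ge\ -20|\dot a|\,u.$$

Hence $u(t)\ge u(0)\exp\left(-20\int_0^t|\dot a|\right)>0$, and the trajectory stays in $T$.

Now suppose there is a Nash equilibrium with $u\ge0$. Every action $j$ used by player 3 then has $f_j=\max_k f_k=u\ge0$. We rule out three cases.

1. **$x_3>0$ and $x_2>0$.** From $f_3\ge0$ and $f_2\ge0$ we get $b\ge3/4$ and $a\ge17/20$. So $f_1<0$ and $x_1=0$. Then $u_b>0$, so $b=1$. But now $f_3\ge4>3\ge f_2$, contradicting $x_2>0$.

2. **$x_3>0$ and $x_2=0$.** Again $b\ge3/4$. Also $u_a\le-1$ and $u(1,b,x)\le4$. So $G\le80-91<0$, and $a=0$. But now $f_1\ge6>5\ge f_3$, contradicting $x_3>0$.

3. **$x_3=0$.** If $b=0$, then $G=20(x_1+2x_2)+u_a\ge20-15>0$. If $b>0$, then $u_b\ge0$, so $x_2\ge10x_1$ and $u_a>0$; Equation 7 again gives $G>0$. Either way $a=1$. Then $f_2\ge2>1\ge f_1$, so $x_2=1$. Hence $u_b>0$ and $b=1$. But now $f_3=4>3=f_2$, contradicting $x_2=1$.

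So $u<0$ at every Nash equilibrium. The set of equilibria is compact, which provides $c$. □

### 7.2 Four Players

The preceding example depends on the exact identity in Equation 7. With four players, each having two actions, the obstruction can be made robust.

Label the actions $\pm1$, and in this subsection let $z_i\in[-1,1]$ be the mean action of player $i$. Call a continuous path *$\eta$-tolerant* if each $z_i$ is nondecreasing on every time interval on which $\partial V_i/\partial z_i>\eta$, and nonincreasing on every interval on which $\partial V_i/\partial z_i<-\eta$. A player whose gradient is small may do anything.

Ascent trajectories are $\eta$-tolerant for every $\eta\ge0$. For $\eta>0$, so is the linear interpolation of a discrete algorithm with sufficiently small simultaneous steps, in which each player moves in the direction of a gradient estimate with error at most $\eta/2$.

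**Theorem 11** *(Robust impossibility with four players) For every $\delta>0$ there are a nonempty open set of four-player, two-action games, and a set $T_\delta$ containing at least a $1-\delta$ fraction of all profiles by volume, such that in each of these games:*

1. *the Nash equilibrium is unique;*
2. *every $1/4$-tolerant path that starts in $T_\delta$ stays in $T_\delta$;*
3. *the total payoff at every point of $T_\delta$ exceeds the total equilibrium payoff by at least $1$.*

**Proof:** We start from the game $V_i=z_iG_i$, where

$$\begin{aligned}
G_1&=20(1-z_3z_4)z_2-(z_3+z_4), & G_2&=z_1,\\
G_3&=20(1-z_1z_2)z_4+(z_1+z_2), & G_4&=z_3.
\end{aligned}$$

The players form two couples. Each couple is locked in agreement until the other couple has nearly agreed, a mechanism borrowed from asynchronous circuits (Muller and Bartky, 1959). The map $(z_1,z_2,z_3,z_4)\mapsto(z_3,z_4,-z_1,-z_2)$ is a symmetry of the game. Let $T$ be the union of the four images of the set $\{z_1\ge2/3,\ z_2\ge2/3\}$ under the powers of this symmetry.

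*Invariance.* We show that a $1/2$-tolerant path cannot leave $T$. Since $T$ is closed, it suffices to show that a path at a point of $T$ stays in $T$ for a short time. By symmetry suppose $z_1,z_2\ge2/3$.

If $z_3z_4>2/3$, then $z_3$ and $z_4$ have the same sign and magnitudes above $2/3$. So a neighborhood of the point lies in $T$. Otherwise

$$G_1\ge20\cdot\tfrac13\cdot\tfrac23-2>\tfrac12,\qquad G_2\ge\tfrac23>\tfrac12.$$

So for a short time neither $z_1$ nor $z_2$ decreases.

*Uniqueness.* Suppose an equilibrium has $z_1>0$, so that $z_2=1$. If $z_1=1$, then $G_3=2$. This forces $z_3=1$, then $z_4=1$, and then $G_1=-2$, a contradiction.

If $0<z_1<1$, then $G_1=0$, that is, $20(1-z_3z_4)=z_3+z_4$. This makes $z_3z_4\ge9/10$ and $z_3+z_4\ge0$, so $z_3>0$ and $z_4=1$. Hence $G_3>0$ and $z_3=1$, and again $G_1=-2$.

By symmetry, every equilibrium has $z_1=z_3=0$. Then $G_1=20z_2-z_4$ and $G_3=z_2+20z_4$ both vanish, so $z=0$. All payoffs there are zero. The same linear equations show that the Jacobian of $(G_1,\dots,G_4)$ at $0$ is nonsingular.

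*Payoffs.* Put $p=z_1z_2$ and $q=z_3z_4$. On $[-1,1]^4$ we have $|z_1-z_2|\le1-p$ and $|z_3-z_4|\le1-q$. Therefore

$$\begin{aligned}
\textstyle\sum_iV_i&=21(p+q)-40pq+z_2(z_3-z_4)+z_4(z_2-z_1)\\
&\ge22(p+q)-40pq-2.
\end{aligned}$$

On $T$ we may assume by symmetry that $p\ge4/9$. The last expression is affine in $q$. It equals $20-18p\ge2$ at $q=1$, and $62p-24>2$ at $q=-1$. So the total payoff is at least $2$ on $T$.

*Volume.* Take $\lambda\ge1$. Multiply all payoffs at each pure profile by $\lambda^k$, where $k$ is the number of players choosing $+1$. For $s\in[-1,1]$ put

$$M(s)=\frac{\lambda(1+s)+(1-s)}2\ge1,\qquad \hat s=\frac{\lambda(1+s)-(1-s)}{2M(s)}.$$

The map $s\mapsto\hat s$ is an increasing diffeomorphism of $[-1,1]$. The new payoffs and gradients are

$$V_i(\hat z)\prod_jM(z_j)\qquad\text{and}\qquad G_i(\hat z)\,\frac{\lambda+1}2\prod_{j\ne i}M(z_j).$$

Each is the old quantity at $\hat z$ times a factor of at least one. So all three conclusions above transfer to the new game, with $T_\delta=\{z:\hat z\in T\}$. This set contains every profile in which players 1 and 2 each give $+1$ probability at least $5/(\lambda+5)$. For large $\lambda$ it occupies at least a $1-\delta$ fraction of the cube.

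*Openness.* Now change each payoff entry by at most $\rho\le1/4$. Each gradient changes by at most $\rho$. So a $1/4$-tolerant path of the perturbed game is $1/2$-tolerant in the unperturbed game, and it cannot leave $T_\delta$.

For small $\rho$, all equilibria are near the old one. They are therefore interior, and are zeros of the gradient vector. The nonsingular Jacobian and the implicit function theorem give uniqueness. By continuity, the payoff gap of $2$ remains at least $1$. □

### 7.3 At Least Three Actions for Every Player

Both examples contain players with only two actions, who have no sideways moves. In typical games, some such player is needed for the obstruction.

**Theorem 12** *(Reachability with three or more actions) Fix $N\ge2$, and give each player at least three actions. In almost every game, from almost every start, the reachable set is dense. In particular, finite improvement paths reach $\epsilon$-Nash equilibria for every $\epsilon>0$.*

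**Proof:** Choose two players and fix the strategies of the rest. The resulting game is in Case 3 if $U$ and $U'$ each have a nonzero $2\times2$ minor and are linearly independent. These conditions fail only on the zero set of a nonzero polynomial in the payoffs and the fixed strategies. So in almost every game they hold for every pair of players and almost every choice of the other strategies.

In such a game no gradient is identically zero, so at almost every start no player is best responding. Small improvements by the players in turn then reach a nonempty open set. Hence the closure $S$ of the reachable set has positive measure.

By Lemma 6, almost every two-player slice of $S$ is either null or the whole slice. So, up to null sets, the indicator function of $S$ does not depend on any one player's strategy. It is therefore almost everywhere constant, and the closed set $S$ is the whole space. □

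## 8 Conclusion

Gradient ascent with freely varying learning rates can reach Nash equilibrium in all $N$-player games exactly when $N\le2$. For two players this extends Nash convergence from two-action games to all finite games, and uncoupled rules can realize it. For three or more players there are games in which no choice of learning rates or parameterization helps. From some starting points in those games, any procedure that approaches equilibrium must at some time move a player against its own gradient.

Several questions remain. Our three-player example relies on an exact identity, and we do not know whether the obstruction occurs on an open set of three-player games. We also do not know whether the learning rates of Theorem 1 can be chosen to depend continuously on the current strategies, or how many improvement steps are needed to approach equilibrium.

## References

Biggar, O., Papadimitriou, C., and Piliouras, G. (2026). On the complexity of learning Nash equilibria. arXiv:2602.16016.

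Bowling, M., and Veloso, M. (2002). Multiagent learning using a variable learning rate. *Artificial Intelligence* 136.

Chabrillac, Y., and Crouzeix, J.-P. (1987). Continuity and differentiability properties of monotone real functions of several real variables. *Mathematical Programming Study* 30.

Du, S. (2026). A note on learnable Nash equilibrium. arXiv:2606.22701.

Foster, D., and Young, H. P. (2006). Regret testing: learning to play Nash equilibrium without knowing you have an opponent. *Theoretical Economics* 1.

Friedman, J., and Mezzetti, C. (2001). Learning in games by random sampling. *Journal of Economic Theory* 98.

Germano, F., and Lugosi, G. (2007). Global Nash convergence of Foster and Young's regret testing. *Games and Economic Behavior* 60.

Hart, S., and Mas-Colell, A. (2003). Uncoupled dynamics do not lead to Nash equilibrium. *American Economic Review* 93.

Hart, S., and Mas-Colell, A. (2006). Stochastic uncoupled dynamics and Nash equilibrium. *Games and Economic Behavior* 57.

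Hofbauer, J. (2003). Some thoughts on sustainable/learnable equilibria. Manuscript.

Hofbauer, J., and Sigmund, K. (1998). *Evolutionary Games and Population Dynamics*. Cambridge University Press.

Milionis, J., Papadimitriou, C., Piliouras, G., and Spendlove, K. (2023). An impossibility theorem in game dynamics. *Proceedings of the National Academy of Sciences* 120.

Monderer, D., and Shapley, L. (1996). Potential games. *Games and Economic Behavior* 14.

Muller, D., and Bartky, W. (1959). A theory of asynchronous circuits. *Proceedings of an International Symposium on the Theory of Switching*.

Selten, R. (1975). Reexamination of the perfectness concept for equilibrium points in extensive games. *International Journal of Game Theory* 4.

Singh, S., Kearns, M., and Mansour, Y. (2000). Nash convergence of gradient dynamics in general-sum games. *Uncertainty in Artificial Intelligence*.

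Swinkels, J. (1993). Adjustment dynamics and rational play in games. *Games and Economic Behavior* 5.

Wang, Q. (2026). Polynomial-time continuous updates for global Nash convergence in finite games. arXiv:2612.00811.

Yongacoglu, B., Arslan, G., Pavel, L., and Yüksel, S. (2024). Paths to equilibrium in games. *Advances in Neural Information Processing Systems*. arXiv:2403.18079.

Young, H. P. (1993). The evolution of conventions. *Econometrica* 61.
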